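\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\A}{{\cal A}}

\begin{document}

\title{Factorial divergence of the dispersive corrections\\ for the weakly dispersive KP hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quasi-classical $\bar\p$-dressing method gives the dispersive corrections to the dispersionless KP equation at any order, as a formal series $\sum u_n\e^n$. We determine the slowest possible growth of such a series. If the corrections up to order $N$ are holomorphic in the unit polydisc and $|u_n|\le H^n$ there, with $H\ge1$, we prove that $|\p_x^3u_0(0)|\le C(H/N)^{2/5}$ with an absolute constant $C$. A sharp alternative follows. Either $u_0$ is at most quadratic in $x$ and needs no correction, or every choice of the corrections diverges at least like $n!$, a rate which can be attained. The genus expansion of a KP tau function with holomorphic coefficients therefore diverges at least like $(2g)!$, unless its genus zero part is quadratic. No positivity, genericity or reduction is assumed.
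\end{abstract}

\section{Introduction}

The dispersionless KP (dKP) hierarchy governs the leading order of many expansions in nonlinear wave theory, matrix models and enumerative geometry \cite{Kr,TT95}. Several constructions of the following orders are available. Konopelchenko and Moro \cite{KM} extended the quasi-classical $\bar\p$-dressing method \cite{KMR} to all orders in the dispersive parameter $\e$, and pointed to obstacles coming from the singular sector. Takasaki and Takebe \cite{TT09} gave a recursive construction from Riemann--Hilbert data, and Natanzon and Zabrodin \cite{NZ} one from Cauchy-like data. These constructions are formal. Each correction is fixed only up to a solution of the linearized dKP equation, so one may hope to use this large freedom to make the series converge.

The expectation from string theory is instead that the term of genus $g$ grows like $(2g)!$ \cite{Sh}. Borot, Eynard and Giacchetto \cite{BEG} proved the upper bound for topological recursion on regular spectral curves, and a lower bound for curves with non-negative amplitudes. Divergence is also known for particular solutions, such as the Painlev\'e I series \cite{Ka} and the Witten--Kontsevich series \cite{DD,GYZ,Dm}. For the KP equation the closest result is due to Joshi, Petersen and Schubert \cite{JPS}. At fixed dispersion, they showed that Cauchy data on $y=0$ with non-negative Taylor coefficients admit no holomorphic solution unless they are at most quadratic in $x$. These lower bounds use either positivity or the structure of one special solution.

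The aim of this paper is to prove the factorial lower bound for every holomorphic dKP solution which is not at most quadratic in $x$, and for every choice of its corrections. We obtain it from an inequality valid at each finite order $N$:
\[
|u_n|\le H^n\ \mbox{ in the unit polydisc for }n\le N
\quad\Longrightarrow\quad
|\p_x^3u_0(0)|\le C\Big(\frac HN\Big)^{2/5}.
\]
The idea is to regard the truncated series as an exact KP solution with values in $\mathbb C[\e]/(\e^{N+1})$. Dressing it, we obtain a Fredholm determinant which is entire in $x$, of order at most four, and which reproduces $u_0$ near the origin. Jensen's formula along a curve $\e^2=\mathrm{const}\cdot x^5$ then bounds $\p_x^3u_0(0)$.

Some ingredients are borrowed. The Riccati equations belong to Sato's theory \cite{Sa,Ta}, and the determinant is that of the classical dressing method \cite{ZS,PS}. The idea that a local holomorphic solution has scattering data of small Gevrey order, and hence an entire tau function, is due to Domrin \cite{Do1,Do2} in $1+1$ dimensions. We need a $2+1$-dimensional version with explicit dependence on $\e$, and we prove it below.

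In Sec.~\ref{secKP} we recall the equations for the corrections and truncate them. In Sec.~\ref{secdress} we construct and estimate the dressing data. The determinant is studied in Sec.~\ref{secdet}. Sec.~\ref{secmain} contains the main inequality, the divergence theorem and their sharpness. In Sec.~\ref{sechier} we treat the whole hierarchy and the singular sector. We end with some remarks.

\section{The weakly dispersive KP equation.}
\label{secKP}

\subsection{Dispersive corrections.}

With the normalization of \cite{KM}, the KP equation in slow variables is
\begin{equation}\label{KP}
4u_{xt}-3u_{yy}-3(u^2)_{xx}=\e^2u_{xxxx}.
\end{equation}
All variables are complex, so both KP~I and KP~II are covered. A series $u=\sum_{n\ge0}u_n(x,y,t)\e^n$ is a \emph{formal solution} if
\begin{equation}\label{corr}
4\p_x\p_tu_n-3\p_y^2u_n-3\p_x^2\sum_{i+j=n}u_iu_j=\p_x^4u_{n-2},\qquad u_{-1}=u_{-2}=0 .
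\end{equation}
The case $n=0$ is the dKP equation. A dKP solution with $\p_x^3u_0\equiv0$, for instance $u_0=-x^2/(2y^2)$, solves (\ref{KP}) for all $\e$. For any point $P$ and any $r,\mu>0$, equation (\ref{KP}) is invariant under
\begin{equation}\label{scaling}
u(x,y,t;\e)\ \longmapsto\ \mu^{-2}\,u\big(P+(rx,\;ry/\mu,\;rt/\mu^2);\ r\mu\e\big).
\end{equation}

Let $\Delta_r$ be the polydisc $|x|,|y|,|t|<r$. Until the end of Sec.~\ref{secdet} we fix an integer $N\ge1$, a number $H\ge1$, and functions $u_0,\dots,u_N$ which are holomorphic in $\Delta_1$, satisfy (\ref{corr}) for $n\le N$, and obey
\begin{equation}\label{hyp}
|u_n|\le H^n\quad\mbox{in }\Delta_1,\qquad 0\le n\le N .
\end{equation}
The letters $C,c$ denote positive absolute constants, which may change from line to line. In particular they do not depend on $N$, $H$ or the $u_n$.

\subsection{Truncation and fast variables.}

Let $\A=\mathbb C[\e]/(\e^{N+1})$. Then $u=\sum_{n\le N}u_n\e^n$ is an exact $\A$-valued solution of (\ref{KP}). Hence there is a unique $\A$-valued holomorphic function $v$ in $\Delta_1$ with
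\[
v_x=u_y,\qquad 3v_y=4u_t-6uu_x-\e^2u_{xxx},\qquad v(0,0,t)=0 .
\]
Introduce fast variables $s=(s_1,s_2,s_3)$, write $\p_r=\p/\p s_r$, and put
\[
U(s)=u(\e s),\qquad V(s)=v(\e s).
\]
The substitution is made in the Taylor series at the origin. Since $\e$ is nilpotent, $U$ and $V$ are polynomials in $s$ over $\A$. They satisfy
\begin{equation}\label{fast}
\p_1V=\p_2U,\qquad 3\p_2V=4\p_3U-6U\p_1U-\p_1^3U .
\end{equation}

We use the following family of submultiplicative norms on $\A$:
\begin{equation}\label{norm}
\Big\|\sum_{n\le N}f_n\e^n\Big\|=\sum_{n\le N}|f_n|\rho^n,\qquad
0<\rho\le\frac1{24H},\qquad L:=\frac1{8\rho}\ge3 .
\end{equation}
The $\A$-valued objects constructed below do not depend on $\rho$, and the estimates hold for every such $\rho$.

By (\ref{hyp}), $\|u\|\le2$ in $\Delta_1$. By Cauchy's inequalities, $u$, $\e u_x$ and $v$ have norm at most $C$ in $\Delta_{1/2}$, so their Taylor coefficients of order $k$ have norm at most $C2^k$. Since $2\cdot\rho\cdot2L=1/2$, there is an absolute constant $M$ such that
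\begin{equation}\label{M}
\|U\|\le M,\qquad \big\|\tfrac34(V\pm\p_1U)\big\|\le M\qquad\mbox{for }|s_1|,|s_2|,|s_3|\le2L .
\end{equation}

\section{Formal dressing at any order.}
\label{secdress}

\subsection{The linear problems.}

Put $w=\frac34(V+\p_1U)$ and
\[
A_1=\p_2-\p_1^2-U,\qquad A_2=\p_3-\p_1^3-\tfrac32U\p_1-w .
\]
Equations (\ref{fast}) say that $[A_1,A_2]=0$. We look for a solution of $A_1\psi=A_2\psi=0$ of the form
\[
\psi=\chi e^{\xi},\qquad \xi=zs_1+z^2s_2+z^3s_3,\qquad \chi=\sum_{j\ge0}\chi_j(s)z^{-j},\quad\chi_0=1,
\]
and we set $\chi_j=0$ for $j<0$. The equations for $\chi$ are
\begin{equation}\label{lin}
{\cal P}\chi=U\chi,\qquad {\cal Q}\chi=\tfrac32U(\p_1+z)\chi+w\chi,
\end{equation}
where
\[
{\cal P}=\p_2-\p_1^2-2z\p_1,\qquad {\cal Q}=\p_3-\p_1^3-3z\p_1^2-3z^2\p_1 .
\]

\begin{lemma}\label{lemex}
System (\ref{lin}) has a unique solution with $\chi_j\in\A[s]$ and $\chi(0,0,s_3)=1$. It satisfies $U=-2\p_1\chi_1$ and $V=-2\p_2\chi_1$.
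\end{lemma}

\begin{proof}
Subtract $3z/2$ times the first equation from the second. With $D_1=2\p_1$ and $D_2=\frac32(\p_2+\p_1^2)$, the system becomes
\begin{equation}\label{rec}
D_1\chi_{j+1}=A_1\chi_j,\qquad D_2\chi_{j+1}=A_2\chi_j .
\end{equation}
This prescribes $\p_1\chi_{j+1}$ and $\p_2\chi_{j+1}$. It has a unique solution vanishing on the $s_3$-axis provided that $D_1A_2\chi_j=D_2A_1\chi_j$. The first equation in (\ref{fast}) gives $[D_1,A_2]=[D_2,A_1]$. Hence, by induction,
\[
D_1A_2\chi_j-D_2A_1\chi_j=A_2D_1\chi_j-A_1D_2\chi_j=[A_2,A_1]\chi_{j-1}=0 .
\]
The formulas for $U$ and $V$ are the case $j=0$ of (\ref{rec}).
\end{proof}

\subsection{The Riccati equations.}

We recall the affine coordinates of Sato's theory \cite{Sa,Ta}. The $\A[s]$-module spanned by the $\p_1^m\psi$, $m\ge0$, is stable under $\p_1,\p_2,\p_3$. By triangular elimination it has a unique basis of the form
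\[
\psi_m=\Big(z^m+\sum_{n\ge0}a_{mn}(s)z^{-n-1}\Big)e^\xi,\qquad m\ge0,
\]
with $a_{0n}=\chi_{n+1}$. Comparing the non-negative powers of $z$, one finds
\begin{equation}\label{psim}
\p_r\psi_m=\psi_{m+r}+\sum_{i+j=r-1}a_{mi}\psi_j,\qquad r=1,2,3 .
\end{equation}
This is equivalent to
\begin{equation}\label{ric}
\p_ra_{mn}=a_{m+r,n}-a_{m,n+r}+\sum_{i+j=r-1}a_{mi}a_{jn}.
\end{equation}

Conversely, take any solution of (\ref{ric}). By (\ref{psim}) with $r=1$, each $\psi_m$ is a monic differential operator of order $m$ in $\p_1$ applied to $\psi_0$. The same then holds for $\p_2\psi_0$ and $\p_3\psi_0$, with orders two and three. Comparing non-negative powers of $z$ shows that $e^{-\xi}\psi_0$ solves (\ref{lin}) with potentials $-2\p_1a_{00}$ and $-\frac32(\p_2+\p_1^2)a_{00}$ in place of $U$ and $w$.

System (\ref{ric}) is invariant under $a_{mn}(s)\mapsto-a_{nm}(-s)$. Therefore
\begin{equation}\label{dual}
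\tilde\chi=1-\sum_{n\ge0}a_{n0}(-s)z^{-n-1}
\end{equation}
solves (\ref{lin}) with the potentials $U(-s)$ and $\frac34(V-\p_1U)(-s)$. These are also bounded by (\ref{M}).

\subsection{Estimates.}

We give $z,\p_1,\p_2,\p_3$ the degrees $1,1,2,3$.

\begin{lemma}\label{lemlin}
Let $\chi=1+O(z^{-1})$ solve (\ref{lin}), with any normalization, for potentials satisfying $\|U\|,\|w\|\le M$ when $|s_1|,|s_2|,|s_3|\le L$. Let $\Lambda\ge\kappa\ge1$, and suppose that
\[
\|\p_3^b\chi_j(0)\|\le\Lambda^{j+3b}\qquad\mbox{for } j+3b\le\kappa^2L .
\]
Then, with $d=j+l+2a+3b$,
\[
\|\p_1^l\p_2^a\p_3^b\chi_j(0)\|\le(C\Lambda)^d\qquad\mbox{for } d\le\kappa^2L,\quad l\le\kappa L .
\]
\end{lemma}

\begin{proof}
Consider monomials $\omega=z^j\p_1^l\p_2^a\p_3^b$ with $j\in\mathbb Z$. Call $\omega$ admissible if $\deg\omega\le\kappa^2L$ and $l\le\kappa L$. For a series $f$, let $\langle f\rangle$ be its coefficient of $z^0$ at $s=0$. Thus $\langle\omega\chi\rangle=\p_1^l\p_2^a\p_3^b\chi_j(0)$, which vanishes for $j<0$. Put $\lambda=C_1\Lambda$, with $C_1\ge100$ an absolute constant to be chosen, and define the weight
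\[
|\omega|=\lambda^j\,(10\lambda)^l\,(10^{-2}\lambda^2)^a\,(10^{-4}\lambda^3)^b .
\]
Let $\theta$ be the maximum of $\|\langle\omega\chi\rangle\|/|\omega|$ over admissible $\omega$. It is finite, since only finitely many admissible monomials have $j\ge0$. It suffices to prove $\theta\le1$.

Let $f$ be $U$ or $w$, and let $\nu$ be $1$, $z$ or $\p_1$. If $\omega\nu$ is admissible, then
\begin{equation}\label{leib}
\|\langle\omega(f\,\nu\chi)\rangle\|\le8M\theta\,|\omega\nu| .
\end{equation}
Indeed, the left side vanishes if $\omega\nu$ contains a negative power of $z$. Otherwise the orders $(\alpha_1,\alpha_2,\alpha_3)=(l,a,b)$ of $\omega$ satisfy $l\le\kappa L$ and $a,b\le\kappa^2L$, so $\alpha_r\le\frac12L|\p_r|$. By the Leibniz rule and $\|\p^\beta f(0)\|\le M\beta!L^{-|\beta|}$, the left side is at most
\[
M\theta\,|\omega\nu|\prod_{r=1}^3\sum_{k\ge0}\Big(\frac{\alpha_r}{L|\p_r|}\Big)^k,
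\]
which gives (\ref{leib}).

Next we use three identities, which are checked by expansion:
\begin{align*}
R_1&:=\p_1^2-(\p_2-2z\p_1)=-{\cal P},\\
R_2&:=z^2\p_1-(\p_3-\p_1\p_2-z\p_2)=(\p_1+z){\cal P}-{\cal Q},\\
R_3&:=z^3\p_2-\tfrac13(2z^2\p_3+z\p_1\p_3-\p_2\p_3+\p_1\p_2^2)\\
&\phantom{:}=\tfrac13(2z^2+z\p_1-\p_2)R_2+\tfrac13z(z^2+\p_2){\cal P}.
\end{align*}
In the definition of each $R_i$, divide the total weight of the subtracted terms, counted with the moduli of their coefficients, by the weight of the first monomial. The three ratios are
\[
10^{-4}+2\cdot10^{-1},\quad 10^{-5}+10^{-2}+10^{-3},\quad
\tfrac13(2\cdot10^{-2}+10^{-1}+10^{-4}+10^{-1}).
\]
All are less than $1/4$.

Let $\omega$ be admissible with $(l,a)\ne(0,0)$. Take $i=1$ if $l\ge2$, $i=2$ if $l=1$, and $i=3$ if $l=0$. Then $\omega$ is the product of the first monomial of $R_i$ and a monomial $\omega'$, which may contain a negative power of $z$. By the identities and (\ref{lin}), $\omega'R_i\chi$ is a linear combination, with fixed numerical coefficients, of terms of the type estimated in (\ref{leib}). Their monomials are $\omega'$ times fixed monomials of degree at most $\deg R_i-2$, so their weights are at most $C\lambda^{-2}|\omega|$. Every monomial on either side has degree at most $\deg\omega$ and order at most $\max(l,2)$ in $\p_1$, so it is admissible. Hence
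\[
\|\langle\omega\chi\rangle\|\le\big(\tfrac14+CM\lambda^{-2}\big)\theta|\omega|\le\tfrac12\theta|\omega|
\]
if $C_1$ is large. For $l=a=0$ the hypothesis gives $\|\langle\omega\chi\rangle\|\le|\omega|$. Thus $\theta\le\max(1,\theta/2)$, that is, $\theta\le1$.
\end{proof}

We return to the normalized solution of Lemma~\ref{lemex}.

\begin{lemma}\label{lema}
For all $m,n,l\ge0$,
\begin{align}
\|a_{mn}(0)\|&\le C^d(1+d/L)^{d/2},& d&=m+n+1,\label{glob}\\
\|\p_1^la_{0n}(0)\|+\|\p_1^la_{n0}(0)\|&\le C^d(1+d/L)^{d},& d&=l+n+1.\label{loc}
\end{align}
\end{lemma}

\begin{proof}
Fix $\kappa\ge1$. On the $s_3$-axis $a_{0n}=0$, so (\ref{ric}) gives $a_{rn}=\p_r\chi_{n+1}$ there for $r=1,2$. The normalization holds along the whole axis. By (\ref{M}) we may therefore apply Lemma~\ref{lemlin}, with $\Lambda=\kappa$, at every point $(0,0,s_3)$ with $|s_3|\le L$. Cauchy's inequality in $s_3$ then gives, with $B=C\kappa\ge2\kappa$,
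\begin{equation}\label{slow}
\|\p_3^ka_{rn}(0)\|\le k!\,L^{-k}B^{r+n+1}\qquad(k\ge0,\ r\le2,\ r+n+1\le\kappa^2L).
\end{equation}
We claim that
\begin{equation}\label{claim}
\|\p_3^ba_{mn}(0)\|\le2^mB^{m+n+1+3b}\qquad\mbox{for } m+n+1+3b\le\kappa^2L .
\end{equation}
For $m\le2$ this follows from (\ref{slow}), since $b!L^{-b}\le\kappa^{2b}$. To pass from $m$ to $m+3$, apply $\p_3^b$ to
\[
a_{m+3,n}=\p_3a_{mn}+a_{m,n+3}-\sum_{i+j=2}a_{mi}a_{jn}.
\]
Each of the first two terms contributes at most $E=2^mB^{m+n+4+3b}$. By the Leibniz rule, with (\ref{claim}) for $a_{mi}$ and (\ref{slow}) for $a_{jn}$, each of the three products contributes at most $E\sum_{k\ge0}(b/(LB^3))^k\le2E$. The total is $8E$, which proves (\ref{claim}).

Taking $b=0$ and $\kappa^2=1+d/L$ gives (\ref{glob}). Moreover, by (\ref{claim}) both $\chi$ and the series (\ref{dual}) satisfy the hypothesis of Lemma~\ref{lemlin} with $\Lambda=2B$. Taking $\kappa=1+d/L$ gives (\ref{loc}).
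\end{proof}

\section{A Fredholm determinant.}
\label{secdet}

\subsection{The kernel and its resolvent.}

Define formal power series in $X,\alpha,\beta$, with coefficients in $\A$, by
\[
G(X;\alpha,\beta)=\sum_{m,n\ge0}a_{mn}(X,0,0)\frac{(\alpha-X)^m}{m!}\frac{(X-\beta)^n}{n!},
\qquad F(\alpha,\beta)=G(0;\alpha,\beta).
\]
Equation (\ref{ric}) with $r=1$ becomes the Bellman--Krein equation
\begin{equation}\label{BK}
\p_XG(X;\alpha,\beta)=G(X;\alpha,X)\,G(X;X,\beta).
\end{equation}
It implies
\begin{equation}\label{res}
G(X;\alpha,\beta)=F(\alpha,\beta)+\int_0^XF(\alpha,\gamma)\,G(X;\gamma,\beta)\,d\gamma .
\end{equation}
Indeed, the difference $J$ of the two sides vanishes at $X=0$ and satisfies $\p_XJ(X;\alpha,\beta)=J(X;\alpha,X)G(X;X,\beta)$. So it cannot have a nonzero term of lowest total degree.

These series converge. By (\ref{glob}), for every $Z>0$,
\begin{equation}\label{Fbound}
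\sum_{m,n}\|a_{mn}(0)\|\frac{Z^{m+n+1}}{m!\,n!}
\le\sum_{d\ge1}\frac{(CZ)^d}{d!}\Big(1+(d/L)^{d/2}\Big)
\le3\,e^{C(Z+Z^2/L)} .
\end{equation}
Here we used $d^d\le e^dd!$ and $\sum_dq^d/\sqrt{d!}\le\sqrt2\,e^{q^2}$. In particular $F$ is entire.

If $|X|,|\alpha|,|\beta|\le\delta L$, then by (\ref{loc}) each factor on the right of (\ref{BK}) is majorized by
\[
\sum_{d\ge1}C^d(1+d/L)^d\frac{(3\delta L)^{d-1}}{(d-1)!}
\le\frac1{\delta L}\sum_{d\ge1}\frac{(C_2\delta L)^d+(C_2\delta d)^d}{d!},
\]
with $C_2\ge1$ absolute. Fix $\delta=1/(2eC_2)$. Then the sum is at most $e^{CL}$. Integrating (\ref{BK}), we see that $G$ converges and that
\begin{equation}\label{Gbound}
\|F(\alpha,\beta)\|+\|G(X;\alpha,\beta)\|\le e^{CL}\qquad\mbox{for }|X|,|\alpha|,|\beta|\le\delta L .
\end{equation}
Equation (\ref{res}) holds in this polydisc.

\subsection{Numerical values of the dispersive parameter.}

For $f=\sum_{n\le N}f_n\e^n\in\A$ and $\eta\in\mathbb C$, put $f[\eta]=\sum_{n\le N}f_n\eta^n$. This map is linear but not multiplicative. For $0<|\eta|\le1/(48H)$ we use the norm (\ref{norm}) with
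\[
\rho=2|\eta|,\qquad L=\frac1{16|\eta|} .
\]
The product in $\A$ discards only the powers above $N$, so
\begin{equation}\label{almost}
|f[\eta]|\le\|f\|,\qquad \big|(fg)[\eta]-f[\eta]\,g[\eta]\big|\le2^{-N}\|f\|\,\|g\| .
\end{equation}

Let $\mathbf F$ be the integral operator with kernel $F(\alpha,\beta)[\eta]$ on the segment from $0$ to $X=x/\eta$. Define
\[
\tau(x,\eta)=\det(1-\mathbf F),\qquad \Phi(x)=\frac12\int_0^x(x-x')\,u_0(x',0,0)\,dx' .
\]
Transferred to $[0,1]$, the kernel is $XF(X\sigma,X\sigma')[\eta]$. Hence $\tau$ is holomorphic for all $x\in\mathbb C$ and $\eta\neq0$.

\begin{lemma}\label{lemtau}
Let $0<|\eta|\le1/(48H)$.

(i) For all $x\in\mathbb C$,
\[
\log|\tau(x,\eta)|\le C\,\frac{(1+|x|)^4}{|\eta|^2}.
\]

(ii) Put $\delta_1=\delta/16$. There is an absolute constant $\ell\ge1$ such that $\tau\ne0$ for $|x|\le\delta_1$ and $|\eta|\ge\ell/N$. In this region the branch of the logarithm which vanishes at $x=0$ satisfies
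\[
|\eta^2\log\tau(x,\eta)-\Phi(x)|\le CH|\eta| .
\]
\end{lemma}

\begin{proof}
(i) Write the kernel on $[0,1]$ as $\sum_m\sigma^mg_m(\sigma')$. By (\ref{Fbound}) with $Z=2|X|=32|x|L$,
\[
\sup|g_m|\le2^{-m}E,\qquad E=e^{CL(1+|x|)^2}.
\]
The determinant is the sum, over finite sets $I$ of indices, of the minors $(-1)^{|I|}\det\big(\int_0^1\sigma^mg_n\,d\sigma\big)_{m,n\in I}$. Each minor is a pairing of two exterior products in $L^2(0,1)$, so its modulus is at most $\prod_{m\in I}2^{-m}E$. Therefore
\[
\log|\tau|\le\sum_{m\ge0}\log(1+2^{-m}E)\le C(1+\log E)^2\le CL^2(1+|x|)^4 .
\]

(ii) Now $|X|\le\delta L$ and $L\le N/(16\ell)$. We work with continuous functions on the segment, in the maximum norm. Let $\mathbf G$ have the kernel $G(X;\alpha,\beta)[\eta]$. By (\ref{res}), (\ref{Gbound}) and (\ref{almost}),
\[
(1-\mathbf F)(1+\mathbf G)=1+\mathbf D,
\]
where both the kernel and the norm of $\mathbf D$ are bounded by $2^{-N}e^{CL}$. For large $\ell$ this is at most $1/2$. Then $1-\mathbf F$ is onto, hence invertible by the Fredholm alternative, and its inverse $(1+\mathbf G)(1+\mathbf D)^{-1}$ has norm at most $e^{CL}$. So $\tau\ne0$.

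Let $R(\alpha,\beta)$ be the kernel of $\mathbf R=(1-\mathbf F)^{-1}\mathbf F$. Since $\mathbf G-\mathbf R=(1-\mathbf F)^{-1}\mathbf D$ and $G(X;X,X)=\chi_1(X,0,0)$,
\[
\big|R(X,X)-\chi_1(X,0,0)[\eta]\big|\le2^{-N}e^{CL}\le1,
\]
after enlarging $\ell$. The classical formula for the dependence of a Fredholm determinant on the endpoint is $\p_X\log\det(1-\mathbf F)=-R(X,X)$. By Lemma~\ref{lemex}, $\p_1\chi_1=-U/2$ and $\chi_1(0)=0$. Integrating, we get
\[
\Big|\eta^2\log\tau-\frac12\int_0^x(x-x')\,U(x'/\eta,0,0)[\eta]\,dx'\Big|\le|\eta|^2|X|\le|\eta| .
\]
Finally, write $u_n(x,0,0)=\sum_lu_{nl}x^l$. Then $|u_{nl}|\le H^n$ and
\[
U(x/\eta,0,0)[\eta]=\sum_{n+l\le N}u_{nl}\,\eta^nx^l .
\]
For $|x|\le1/2$ this differs from $u_0(x,0,0)$ by at most $2^{-N}+4H|\eta|$. Since $2^{-N}\le1/N\le|\eta|$, the proof is complete.
\end{proof}

\section{Growth of the higher order corrections.}
\label{secmain}

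\subsection{The inequality at finite order.}

We can now prove the main result.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $N\ge1$ and $H\ge1$. Let $u_0,\dots,u_N$ be holomorphic in $\Delta_1$ and satisfy (\ref{corr}) and $|u_n|\le H^n$ there, for $0\le n\le N$. Then
\begin{equation}\label{ineq}
|\p_x^3u_0(0)|\le C\Big(\frac HN\Big)^{2/5}.
\end{equation}
\end{theorem}

\begin{proof}
If $N\le48\ell H$, this follows from Cauchy's inequality $|\p_x^3u_0(0)|\le6$. Otherwise put
\[
r_1=\Big(\frac N{48\ell H}\Big)^{1/5}>1 .
\]
The coefficient of $x^5$ in $\Phi$ is $\Phi_5=\p_x^3u_0(0)/240$. Choose $\eta_0$ with $|\eta_0|=\ell/N$ and $\Phi_5/\eta_0^2\ge0$, and consider
\[
g(\zeta)=\tau(\delta_1\zeta^2,\ \eta_0\zeta^5),\qquad
m(r)=\frac1{2\pi}\int_0^{2\pi}\log|g(re^{i\phi})|\,d\phi .
\]
The function $g$ is holomorphic for $\zeta\ne0$. By Lemma~\ref{lemtau}(ii) it has a continuous logarithm on $|\zeta|=1$, so its winding number there is zero. Jensen's formula for the annulus gives
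\[
m(r_1)-m(1)=\sum_j\log\frac{r_1}{|\zeta_j|}\ge0,
\]
where $\zeta_j$ are the zeros of $g$ in $1<|\zeta|<r_1$.

The mean of $\Phi(\delta_1\zeta^2)\zeta^{-10}$ over the unit circle is $\Phi_5\delta_1^5$. So Lemma~\ref{lemtau}(ii) gives
\[
m(1)\ge\frac{|\Phi_5|\delta_1^5-CH|\eta_0|}{|\eta_0|^2}.
\]
On $|\zeta|=r_1$ we have $|\eta_0\zeta^5|=1/(48H)$, and Lemma~\ref{lemtau}(i) gives
\[
m(r_1)\le\frac{C\,r_1^8}{|\eta_0|^2\,r_1^{10}} .
\]
Hence $|\Phi_5|\delta_1^5\le Cr_1^{-2}+C\ell H/N\le C(H/N)^{2/5}$.
\end{proof}

\subsection{Divergence.}

Let $u$ be a formal solution whose coefficients are holomorphic near the closed polydisc $K$ with centre $P$ and radii $r,\ r/\mu,\ r/\mu^2$. Suppose that $|u_0|\le\mu^2$ on $K$, and write $|f|_K=\sup_K|f|$. Then
\begin{equation}\label{rate}
\limsup_{n\to\infty}\Big(\frac{|u_n|_K}{n!}\Big)^{1/n}\ge
\frac c{r\mu}\left(\frac{r^3}{\mu^2}\,|\p_x^3u_0(P)|\right)^{5/2}.
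\end{equation}
To see this, reduce to $P=0$ and $r=\mu=1$ by (\ref{scaling}). Let $\theta$ exceed the left side. Then $|u_n|_K\le(\theta n)^n$ for all but finitely many $n$. So (\ref{hyp}) holds with $H=\theta N$ when $N$ is large, and (\ref{ineq}) gives $|\p_x^3u_0(0)|\le C\theta^{2/5}$.

The left side of (\ref{rate}) is the inverse radius of convergence, uniform on $K$, of the Borel transform of $u$. The right side depends on $u_0$ alone.

\begin{theorem}\label{div}
Let $u_0$ be a holomorphic dKP solution in a connected open set $D\subset\mathbb C^3$. If $\p_x^3u_0\equiv0$, all corrections can be taken equal to zero. Otherwise, every formal solution with leading term $u_0$ and coefficients holomorphic in $D$ has the following properties.

(a) For every closed polydisc $K\subset D$,
\[
\limsup_{n\to\infty}\big(|u_n|_K/n!\big)^{1/n}\ge\gamma(u_0,K)>0,
\]
where $\gamma(u_0,K)$ does not depend on the choice of the corrections.

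(b) The set $E$ of points at which $(|u_n|/n!)^{1/n}\to0$ has empty interior. It has measure zero if $(|u_n|/n!)^{1/n}$ is locally uniformly bounded.
\end{theorem}

The set $E$ contains every point at which the series converges for some $\e\ne0$.

\medskip
\begin{proof}
The first assertion is clear from (\ref{KP}). For (a), choose an interior point $P$ of $K$ with $\p_x^3u_0(P)\ne0$. Apply (\ref{rate}) with $\mu^2=|u_0|_K$ and $r$ small.

For (b), suppose that the subharmonic functions $h_n=n^{-1}\log(|u_n|/n!)$ are uniformly bounded above in a ball; we omit the indices with $u_n\equiv0$. Such a sequence either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$ \cite[Theorem 4.1.9]{Ho}. The first case contradicts (a). In the second case a further subsequence has a finite limit almost everywhere. So $E$ meets the ball in a null set, which proves the second claim.

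Now suppose that $E$ contains a ball. The ball is covered by the closed sets $\{|u_n|\le k^nn!\mbox{ for all }n\ge1\}$, $k=1,2,\dots$. By Baire's theorem one of them contains a smaller ball inside $E$. This contradicts the previous paragraph.
\end{proof}

\subsection{Sharpness.}

The rate $n!$ cannot be increased. The proof is a routine use of majorants, which we include for completeness.

\begin{theorem}\label{upper}
Let $u_0$ be a holomorphic dKP solution with $|u_0|\le1$ in $\Delta_1$. The corrections defined by $u_n=\p_yu_n=0$ on $y=0$, for $n\ge1$, are holomorphic in $\Delta_{1/56}$ and satisfy $|u_n|\le2^{n+1}n!$ there.
\end{theorem}

\begin{proof}
Let $\ll$ denote majorization of Taylor coefficients. The classical majorant $f(\sigma)=\sum_{k\ge0}\sigma^k/(k+1)^2$ satisfies $f^2\ll16f$. Hence
\[
\sum_{i+j=n}f^{(i)}f^{(j)}\ll(f^2)^{(n)}\ll16f^{(n)} .
\]
Put $\sigma=4x+20y+4t$. We claim that $u_n\ll f^{(n)}(\sigma)$. For $n=0$ this follows from Cauchy's inequalities and $4^k\ge(k+1)^2$.

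For $n\ge1$, equation (\ref{corr}) expresses the coefficient of $y^{k+2}$ in $u_n$ through the coefficients of $y^0,\dots,y^k$ in $u_0,\dots,u_n$. Under the claimed bounds, the terms other than $3\p_y^2u_n$ are majorized by
\[
(64+768+256)f^{(n+2)}(\sigma)\ll1200f^{(n+2)}(\sigma)=3\p_y^2f^{(n)}(\sigma).
\]
The claim follows by induction on $n$ and $k$. In $\Delta_{1/56}$ we have $|\sigma|<1/2$, and $f^{(n)}(1/2)\le2^{n+1}n!$.
\end{proof}

After a rescaling, these corrections satisfy (\ref{hyp}) with $H=CN$ for every $N$. So the linear growth of $H$ forced by (\ref{ineq}) is optimal. By Theorems~\ref{div} and \ref{upper}, if $\p_x^3u_0\not\equiv0$, the least Gevrey order of a local formal solution with leading term $u_0$ is exactly one.

\section{The whole hierarchy and the singular sector.}
\label{sechier}

\subsection{Tau functions and $\bar\p$-dressing.}

When all the times $T_1=x$, $T_2=y$, $T_3=t$, $T_4,\dots$ are present, the exceptional case becomes trivial. Consider a formal tau function $\exp\big(\sum_{n\ge0}\e^{n-2}{\cal F}_n(T)\big)$ of the KP hierarchy in slow variables. We assume that there are radii $r_k>0$ such that, for every $m$, all the ${\cal F}_n$ are holomorphic in $|T_k|<r_k$, $k\le m$, when the other times vanish.

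We use two standard facts \cite{TT95}. First, the functions $u_n=2\p_x^2{\cal F}_n$ satisfy (\ref{corr}). Second, with $D(z)=\sum_{k\ge1}k^{-1}z^{-k}\p_{T_k}$ and $p(z)=z-D(z)\p_x{\cal F}_0$, the dispersionless Hirota equation holds:
\begin{equation}\label{hirota}
e^{D(z)D(z'){\cal F}_0}=\frac{p(z)-p(z')}{z-z'} .
\end{equation}

\begin{theorem}\label{hier}
Suppose that some third derivative of ${\cal F}_0$ does not vanish identically. Then for all large $m$, and all $(T_4,\dots,T_m)$ outside a proper analytic subset,
\[
\limsup_{n\to\infty}\big(|{\cal F}_n|_K/n!\big)^{1/n}>0
\]
on every closed polydisc $K$ in the domain of the variables $x,y,t$.
\end{theorem}

\begin{proof}
By Theorem~\ref{div} and Cauchy's inequalities, it suffices to show that $\p_x^5{\cal F}_0\not\equiv0$. Suppose the contrary. Then every second derivative of ${\cal F}_0$ is a polynomial in $x$ of degree at most four.

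Fix the other times. Both $Y=D(z)D(z'){\cal F}_0$ and the right side $Q$ of (\ref{hirota}) are polynomials in $x$ over the integral domain $\mathbb C[[1/z,1/z']]$. Moreover $Q\ne0$ and $Q_x=Y_xQ$. Comparing degrees in $x$ gives $Y_x=0$. Thus $\p_x\p_{T_j}\p_{T_k}{\cal F}_0=0$ for all $j,k$, so $p(z)$ is independent of all the times. By (\ref{hirota}), so is $Y$. Hence all third derivatives of ${\cal F}_0$ vanish, a contradiction.
\end{proof}

For a genus expansion, in which only $n=2g$ occurs, this is the lower bound $(2g)!$, up to an exponential factor and along a subsequence of genera.

The result applies to the quasi-classical $\bar\p$-dressing of \cite{KM}. There the wave function is $e^{S/\e}\sum_n\varphi_n\e^n$, where $S$ solves $S_{\bar z}=W(z,\bar z,S_z)$ and the $\varphi_n$ solve transport equations. One has $p=\p_xS$ and $u_{n+1}=-2\p_x\varphi_{n,1}$, where $\varphi_{n,1}$ is the coefficient of $1/z$ in $\varphi_n$. Assume that $S$ and the $\varphi_n$ are holomorphic in the times as above, and in $z$ outside a disc.

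The last proof shows that $\p_x^3u_0\not\equiv0$ unless $p$ is independent of the times. Apart from this trivial case, Theorem~\ref{div} and Cauchy's inequalities give the bound of Theorem~\ref{hier} for the $\varphi_n$, on the product of $K$ with any large circle in $z$. So the dressing series diverges factorially, whatever the $\bar\p$-data are.

\subsection{Approach to a breaking point.}

Estimate (\ref{rate}) also measures the obstacle at wave breaking noticed in \cite{KM}. Take the model breaking wave
\[
u_0^3-\tfrac32\,t\,u_0=x,
\]
which solves the dKP equation and breaks at $x=t=0$. Consider the branch vanishing at $P=(0,0,-\mu^4)$, and take $r=c_0\mu^6$ with $c_0$ small and fixed. The scaling (\ref{scaling}) turns $u_0$ into the solution of $u_0^3+\frac32(1-c_0t)u_0=c_0x$. This function does not depend on $\mu$, is bounded by one in $\Delta_1$, and has $\p_x^3u_0(0)\ne0$.

Therefore, for every choice of the corrections, including $y$-dependent ones, the Borel radius on the corresponding polydisc around $(0,0,t)$, $t<0$, is at most $C|t|^{7/4}$. By Theorem~\ref{upper} this order is attained on a proportionally smaller polydisc. The radius becomes comparable with $\e$ when $|t|\sim\e^{4/7}$, which is the critical scale described in \cite{DGK}.

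\section{Concluding remarks and perspectives.}

We have shown that the freedom in the dispersive corrections cannot produce convergence, unless the dKP solution needs no correction at all. The result is local and concerns holomorphic corrections. It does not prevent the series from being asymptotic to exact solutions.

Three questions remain. We do not know whether the exponent $2/5$ in (\ref{ineq}) is optimal. The proof bounds the Borel radius but does not locate the singularities of the Borel transform, and it would be useful to read them off the $\bar\p$-data $W$. Finally, the last step uses only the two properties of $\tau$ stated in Lemma~\ref{lemtau}. It is natural to look for similar determinants for the two-dimensional Toda and multicomponent KP hierarchies.

\end{document}
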